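\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\dot G}

\title{On signed graphs whose spectral radius does not exceed $\frac32\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang, Dong, Hou and Li classified the connected signed graphs with spectral radius at most $\sqrt{2+\sqrt5}\approx2.058$. We carry the Hoffman program for signed graphs to the next threshold, $\frac32\sqrt2\approx2.121$. We define open and closed \emph{chains}, which are assembled from three kinds of links and an explicit list of ends. A connected signed graph with spectral radius at most $\frac32\sqrt2$ is a chain unless it has at most $5000$ vertices of degree greater than two. For each $\lambda<\frac32\sqrt2$, all but finitely many connected signed graphs with spectral radius at most $\lambda$ are chains. The range of $\lambda$ is best possible in both statements, and every link and every end occurs. The proofs use no computer search.
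\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. The spectral radius of a graph is the largest eigenvalue of its adjacency matrix.

The \emph{Hoffman program}, which goes back to \cite{H}, asks for the connected graphs whose spectral radius is bounded by a given limit point. Smith \cite{Sm} settled the bound $2$. Cvetkovi\'c, Doob and Gutman \cite{CDG} and Brouwer and Neumaier \cite{BN} settled the bound $\lambda^\ast=\sqrt{2+\sqrt5}$. Every number above $\lambda^\ast$ is a limit point \cite{Sh}, and there one looks for a description by shape. Woo and Neumaier \cite{WN} found such a description up to
\[
\Lambda=\tfrac32\sqrt2 .
\]
Their theorem was refined and applied in \cite{CDKL,LL}.

A \emph{signed graph} $\dG=(G,\sigma)$ is a graph $G$ with a sign $\sigma(e)\in\{+1,-1\}$ on each edge. Its adjacency matrix $A(\dG)$ has entry $\sigma(uv)$ for an edge $uv$ and $0$ elsewhere. Its spectral radius $\rho(\dG)$ is the largest absolute value of an eigenvalue of $A(\dG)$. A path or cycle is positive or negative according to the product of its signs. \emph{Switching} at a vertex reverses the signs of the edges at that vertex and preserves the spectrum.

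McKee and Smyth \cite{MS} determined the signed graphs with $\rho\le2$. Wang, Dong, Hou and Li \cite{WDHL} determined those with $\rho\le\lambda^\ast$, answering a question from \cite{BCKW}. Limit points for signed graphs are treated in \cite{BB,BT}, and for mixed graphs in \cite{YD}. We know of no description of the signed graphs with $\rho\le\lambda$ for any $\lambda>\lambda^\ast$. This paper gives one, up to exceptions of bounded complexity, for all $\lambda\le\Lambda$.

Several ingredients come from earlier work. Testing a graph by attaching a long path is due to Hoffman \cite{H}. Our recursion (\ref{rec}) is a block form of the scalar recursions used for trees in \cite{Sh,LL}. The doubled vertices defined below are those of the toral tessellations of \cite{MS}, which also appear in the families of \cite{WDHL}.

Section 2 states the results and Section 3 collects the tools. The main theorems are proved in Section 4. Appendix A verifies the table that defines the ends.

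\section{Main results}

Write $\mathcal G_S^\lambda$ for the set of connected signed graphs with $\rho\le\lambda$. A \emph{branch vertex} is a vertex of degree at least $3$. We recall the two closest results for comparison; neither is used in the proofs.

\begin{theorem}[\cite{WN}]
A connected graph with spectral radius at most $\Lambda$ is one of the following: an open quipu (a tree of maximum degree at most $3$ whose branch vertices lie on one path), a closed quipu (a unicyclic graph of maximum degree at most $3$ whose branch vertices lie on the cycle), or a dagger (a path with three pendant vertices attached at one extremity).
\end{theorem}

\begin{theorem}[\cite{WDHL}]\label{old}
Up to switching, the members of $\mathcal G_S^{\lambda^\ast}$ are the connected induced subgraphs of the signed graphs in an explicit list, which consists of finitely many sporadic signed graphs and finitely many infinite families.
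\end{theorem}

\begin{definition}\label{link}
A \emph{link} is a signed graph with two \emph{terminals}, of one of the following kinds. Pendant paths may be empty.

(a) An edge whose two vertices are the terminals, with a pendant path at one of them.

(b) A negative quadrangle with any two of its vertices as terminals, and a pendant path at each of the other two.

(c) A negative cycle of even length with two opposite vertices as terminals, of which none, one or both are capped. To \emph{cap} a terminal $u$, choose a neighbour $u'$ of $u$ on the cycle, add a path $u\,t\,t'u'$ with new vertices $t,t'$ so that the new quadrangle is negative, and make $t$ the terminal in place of $u$.
\end{definition}

In a connected signed graph with root $r$, the \emph{layer} $L_i$ is the set of vertices at distance $i$ from $r$. The neighbours of $v\in L_i$ in $L_{i-1}$ are its \emph{parents}, and those in $L_{i+1}$ are its \emph{children}. The \emph{column} of $v$ is the vector in $\{0,\pm1\}^{L_{i-1}}$ that records the signs of the edges to its parents. We write $e_i$ for the unit vectors, and put
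\[
c=(1,-1),\qquad \one=(1,1,1),\qquad q^+=\frac{2}{9(1-q)} .
\]

\begin{definition}\label{end}
An \emph{end} has one terminal, its root $r$. It is either the single vertex $r$ or, up to switching, is built layer by layer as follows, with no edges inside layers. The layer $L_1$ consists of two vertices joined positively to $r$, and it is in the \emph{state} $\st A(2/9)$. Given the state of the last layer, we may do one of three things.
\begin{itemize}
\item Stop.
\item Add one vertex with a single column from Table \ref{T1} whose value $p$ is less than $1$. The new state is $\st P(p^+)$.
\item Add one of the larger layers of Table \ref{T1}, with the vertices in the given order. The table gives the new state.
\end{itemize}
\end{definition}

The only steps that can be repeated indefinitely prolong paths. So there are finitely many ends up to the lengths of these paths.

\begin{table}[htbp]
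\centering\small
\renewcommand\arraystretch{1.35}
\caption{The construction of ends. Here $\st B(2/9)=\st A(2/7)$ and $\st C(2/9)=\st E(2/9)$, and the rows $\st B$, $\st C$ apply for $q\ge2/7$. In row $\st E$, $\{i,j,k\}=\{1,2,3\}$. In rows $\st C$ and $\st D_7$, $i\in\{1,2\}$. In row $\st C$, $m=1/(1-3q)$.}\label{T1}
\begin{tabular}{l>{\raggedright\arraybackslash}p{5cm}>{\raggedright\arraybackslash}p{8.3cm}}
\hline
State & Single column: value & Larger layer $\to$ new state\\ \hline
$\st P(q)$ & $(1)$: $q$ & \\ \hline
$\st A(q)$ & $e_1,e_2$: $\frac13+\frac q2$;\quad $c$: $2q$ &
$(e_1,e_2)\to\st A(q^+)$\newline
$(e_1,c)$ or $(e_2,-c)\to\st B(q)$, if $q<4/11$\newline
$(e_1,-e_2,-c)\to\st C(q)$, if $q<1/3$\\ \hline
$\st B(q)$ & $e_1$: $\frac{4(1-2q)}{3(4-11q)}$;\quad $e_2$: $\frac{2(4-3q)}{9(4-11q)}$;\newline $c$: $\frac{2(10-27q)}{9(4-11q)}$ &
$(e_1,c)\to\st D_1$ if $q=2/7$, and $\to\st Z$ if $q=14/45$\\ \hline
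$\st C(q)$ & $\one$: $\frac23$;\quad $e_i$: $\frac{m+11}{27}$;\newline $e_i+e_3$: $\frac{m+17}{27}$ &
only for $q=2/7$:\newline $(e_1,e_2)\to\st F_2$;\ $(e_i,\one)\to\st D_2$;\ $(e_1,e_2,\one)\to\st Z$\\ \hline
$\st E(q)$ & $e_i$: $\frac{4+3q}9$;\quad $e_i+e_j$: $\frac{4+12q}9$;\newline $\one$: $3q$ &
$(e_1,e_2,e_3)\to\st E(q^+)$;\ $(e_i,-e_j)\to\st A(\frac2{7-6q})$\newline
$(e_k,e_i+e_j)\to\st D_3$ if $q=2/9$, and $\to\st Z$ otherwise\newline
$(e_i+e_j,e_i+e_k)\to\st D_4$ if $q=2/9$, and $\to\st Z$ if $q=2/7$\newline
only for $q=2/9$: $(e_1+e_2,e_1+e_3,e_2+e_3)\to\st Z$;\newline
$(e_i,\one)\to\st D_5$;\ $(e_i,e_j,\one)\to\st D_7$;\ $(e_1,e_2,e_3,\one)\to\st D_8$\\ \hline
$\st F_2,\st F_3$ & each $e_i$: $\frac23$ & $s\ge2$ distinct unit vectors $\to\st F_s$\\
$\st D_1$ & $e_2$: $\frac67$;\quad $c$: $\frac{16}{21}$ & \\
$\st D_2$ & $c$: $\frac45$ & \\
$\st D_3$ & $(1,1)$: $\frac89$ & \\
$\st D_4$ & $e_1,e_2$: $\frac{14}{15}$ & \\
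$\st D_5$ & $e_1$: $\frac23$;\quad $e_2$: $\frac{26}{27}$;\quad $c$: $\frac{20}{27}$ & $(e_1,c)\to\st D_6$\\
$\st D_6$ & $c$: $\frac89$ & \\
$\st D_7$ & $e_i$: $\frac23$;\quad $(1,1,-1)$: $\frac{22}{27}$ & $(e_1,e_2)\to\st F_2$;\ $(e_i,(1,1,-1))\to\st Z$\\
$\st D_8$ & $e_1,e_2,e_3$: $\frac23$;\ $(1,1,1,-1)$: $\frac89$ & $s\ge2$ of the vectors $e_1,e_2,e_3\to\st F_s$\\
$\st Z$ & none & \\ \hline
\end{tabular}
\end{table}

\begin{definition}\label{chain}
Place some links and ends, called \emph{pieces}, in a row or in a circle. Identify a terminal of each piece with a terminal of the next, using no terminal twice. The identified vertices are the \emph{joints}. Then double any set of joints, one after another. To \emph{double} a joint $v$ is to add a copy $v'$ with the same neighbours, whose edges have the same signs as those of $v$ in one of the two pieces at $v$, and the opposite signs in the other. The copy counts as a vertex of both pieces. The result is called
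\begin{itemize}
\item a \emph{string} from $u$ to $v$, if it is a row of links with unused terminals $u$ and $v$;
\item an \emph{open chain}, if it is a row consisting of an end, any number of links, and an end;
\item a \emph{closed chain}, if it is a circle of at least three links.
\end{itemize}
A \emph{chain} is an open or a closed chain.
\end{definition}

Quipus are chains with links of kind (a). The toral tessellation $\dot T_{2k}$ of \cite{MS} is a $k$-cycle with every joint doubled. The families $\dot{\mathcal C}_4[n_1,1,n_3,1]$ and $\dot U_6^{n_1,n_2}$ of \cite{WDHL} are open chains with one link of kind (b) and (c), respectively.

The main result is the following.

\begin{theorem}\label{main}
Let $\dG\in\mathcal G_S^\Lambda$ have $n$ vertices.

$(i)$ If $\dG$ has more than $5000$ branch vertices, then $\dG$ is a chain.

$(ii)$ If $\rho(\dG)\le\lambda$, where $2\le\lambda<\Lambda$, and $n>60000\,\lceil\log_2\frac1{\Lambda-\lambda}\rceil$, then $\dG$ is a chain. In particular, all but finitely many members of $\mathcal G_S^\lambda$ are chains.

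$(iii)$ In all cases, one can delete at most $14$ vertices from $\dG$ so that every remaining component is an induced subgraph of an open chain.
\end{theorem}

For $t\ge3$, let $\dot\Theta_t$ consist of two vertices joined by three internally disjoint paths: a positive path of length $t$ and two negative paths of length $t+2$.

\begin{theorem}\label{sharp}
$(i)$ Take any chain without doubled joints. If every joint is replaced by a sufficiently long path, then the resulting chain lies in $\mathcal G_S^\Lambda$.

$(ii)$ The signed graph $\dot\Theta_t$ is not a chain, and $\rho(\dot\Theta_t)<\Lambda-9^{-n}$, where $n=3t+3$ is its order.

$(iii)$ If $\lambda>\Lambda$, then every graph of maximum degree $3$ has a subdivision on which every signature gives $\rho<\lambda$.
\end{theorem}

\begin{remark}
(1) By Theorem \ref{sharp}$(i)$, all links and ends occur, and they occur in any order.

(2) By Theorem \ref{sharp}$(ii)$, the finiteness in Theorem \ref{main}$(ii)$ is false for $\lambda=\Lambda$, and the logarithmic bound has the right order of magnitude.

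(3) In a chain without cycles all branch vertices lie on one path. So Theorem \ref{sharp}$(iii)$, applied to binary trees, shows that Theorem \ref{main}$(i)$ fails for every $\lambda>\Lambda$, whatever constant replaces $5000$.

(4) We do not list the exceptions, and the constants are not optimized. Thus Theorem \ref{old} remains more precise in its own range. As with quipus in \cite{WN}, a chain whose pieces are too close together may have $\rho>\Lambda$.
\end{remark}

\section{Preliminaries}

We write $M\succ0$ if $M$ is positive definite, and $E_v$ for the diagonal matrix unit at a vertex $v$. To \emph{eliminate} a set of vertices from a matrix is to pass to the Schur complement of the corresponding block. If that block is positive definite, then $M\succ0$ if and only if the Schur complement is positive definite. If $M\succeq\delta I$ with $\delta>0$, then the same holds for all principal submatrices and Schur complements of $M$.

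\begin{lemma}\label{basic}
Let $\dG\in\mathcal G_S^\Lambda$. Then $\Lambda I\pm A(\dG)\succ0$, and all degrees are at most $4$. If $n\ge10$, then $\dG$ has no triangle.
\end{lemma}
\begin{proof}
Since $\Lambda^2=9/2$, the numbers $\pm\Lambda$ are not algebraic integers, so they are not eigenvalues. The degrees are the diagonal entries of $A(\dG)^2$, and so are at most $9/2$.

A triangle with one pendant vertex has $\rho>2.17$ for every signature, so it is not an induced subgraph. Suppose that $w$ is at distance $2$ from a triangle, and let $u$ be adjacent to $w$ and to the triangle. If $u$ has one neighbour in the triangle, then the triangle and $u$ form the excluded subgraph. Otherwise $w$, $u$ and two such neighbours do. So every vertex is within distance $1$ of any triangle, and then $n\le9$.
\end{proof}

By induction, $\det(\Lambda I-A(P_k))=(2^{k+1}-1)/2^{k/2}$ for the path $P_k$ on $k$ vertices. Put
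\begin{equation}\label{gh}
g_k=\frac1{\sqrt2}\Bigl(1-\frac1{2^{k+1}-1}\Bigr),\qquad h_t=\frac{2^{t/2}}{\sqrt2\,(2^t-1)} .
\end{equation}
Eliminating a pendant path with $k$ vertices from $\Lambda I\pm A$ subtracts $g_k$ at the vertex of attachment. Now consider a path of length $t$ whose inner vertices have degree $2$. Eliminating them subtracts $g_{t-1}$ at both extremities and adds $\pm h_t$ to the entry between these. The last sign depends only on the sign of the path, the parity of $t$ and the sign in front of $A$.

Let $X$ be a signed graph and $S$ a set of one or two of its vertices. We call $(X;S)$ \emph{admissible} if
\[
\Lambda I\pm A(X)-\frac1{\sqrt2}\sum_{s\in S}E_s\succ0\qquad\text{for both signs.}
\]
The term $1/\sqrt2=\lim g_k$ represents an infinite path attached at $s$. Admissibility passes to induced subgraphs containing $S$.

\begin{lemma}\label{move}
Let $u\in S$ have degree $1$, with neighbour $u'\notin S$. Then $(X;S)$ is admissible if and only if $(X-u;\,(S\setminus\{u\})\cup\{u'\})$ is admissible.
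\end{lemma}
\begin{proof}
The diagonal entry at $u$ is $\Lambda-1/\sqrt2=\sqrt2$. So eliminating $u$ subtracts $1/\sqrt2$ at $u'$.
\end{proof}

The next lemma shows that a branch vertex can play the role of an infinite path.

\begin{lemma}\label{fork}
Let $Y$ be an induced subgraph of $\dG\in\mathcal G_S^\Lambda$, and let $S\subseteq V(Y)$. For each $s\in S$, let $H_s$ be a connected bipartite induced subgraph of $\dG$ which has a branch vertex and meets $Y$ only in $s$. Suppose that there is no edge between $H_s-s$ and $Y-s$, and that different $H_s$ are disjoint and non-adjacent. Then $(Y;S)$ is admissible.
\end{lemma}
\begin{proof}
Root $H_s$ at $s$. Since $H_s$ is not a path, there is a first layer with at least two vertices. Two of these vertices and the earlier layers induce a path from $s$ with two leaves at its far extremity. Eliminating the two leaves subtracts $2/\Lambda>1/\sqrt2$. Each further elimination along the path replaces the subtracted number $g$ by $1/(\Lambda-g)$, which again exceeds $1/\sqrt2$. By Lemma \ref{basic}, $\Lambda I\pm A(Y)-\sum_s\gamma_sE_s\succ0$ with all $\gamma_s>1/\sqrt2$.
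\end{proof}

\begin{lemma}\label{lolli}
Let $(X;r)$ be connected and admissible. Then no induced subgraph of $X$ consists of an odd or positive cycle together with a path, possibly of length $0$, from $r$ to that cycle. Moreover, no edge of $X$ lies inside a layer.
\end{lemma}
\begin{proof}
By Lemma \ref{move}, we may assume that $X$ is the cycle itself. After switching, one of the two matrices in the definition of admissibility becomes $M=\Lambda I-A-E_r/\sqrt2$, with $A$ the adjacency matrix of the unsigned cycle. Put $x_v=2^{-d(r,v)/2}$. Then $(Mx)_v$ is negative at the vertices farthest from $r$ and zero elsewhere. So $x^TMx<0$, a contradiction.

Now let $uv$ be an edge inside a layer $L_i$, with $i$ minimal. Choose shortest paths from $r$ to $u$ and to $v$ which share as long an initial segment as possible. Together with $uv$, they induce an odd cycle with a path to $r$.
\end{proof}

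Suppose that no edge lies inside a layer of $(X;r)$. Then $X$ is bipartite, so only one sign has to be checked. Let $W_i$ be the matrix formed by the columns of $L_{i+1}$. Divide $\Lambda I-A(X)-E_r/\sqrt2$ by $\Lambda$ and eliminate $L_0,L_1,\dots$ in turn. The pivot blocks are
\begin{equation}\label{rec}
N_0=\tfrac23,\qquad N_{i+1}=I-W_i^TQ_iW_i,\qquad\text{where}\quad Q_i=\tfrac29N_i^{-1}.
\end{equation}
Hence $(X;r)$ is admissible if and only if $N_i\succ0$ for all $i$. If the last layer is a single vertex $z\ne r$, then $(X;\{r,z\})$ is admissible if and only if, in addition, the last pivot exceeds $1/3$.

We regard $Q_i$ as a quadratic form. Since $Q_0=1/3$, we have $N_1=I-J/3$ after switching, where $J$ is the all-one matrix. So the root has at most two children. If it has two, then $Q_1=\frac29(I+J)$.

The following lemma is proved in Appendix A. The form of $\st A(2/9)$ is $\frac29(I+J)$, and the form of $\st P(q)$ is the number $q$.

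\begin{lemma}\label{table}
Forms can be assigned to the states so that the following holds. Let $Q_i$ be the form of a state other than $\st P(q)$, and let $L_{i+1}\neq\emptyset$. Then $N_{i+1}\succ0$ if and only if, after switching and reordering $L_{i+1}$, one of the following occurs.

$(1)$ The layer $L_{i+1}$ is permitted by Definition \ref{end}. Then $Q_{i+1}$ is the form of the new state. For a single column of value $p$ we have $N_{i+1}=1-p$.

$(2)$ The state is $\st A(q)$, and $L_{i+1}$ consists of two vertices with the same column, of value $p<1/2$. Then $N_{i+2}\succ0$ forces every column of $L_{i+2}$ to be $\pm c$.
\end{lemma}

\section{Signed graphs whose spectral radius does not exceed $\frac32\sqrt2$}

We first describe the admissible signed graphs. We then show that a large member of $\mathcal G_S^\Lambda$ is the union of a string and an admissible signed graph.

\subsection{One admissible vertex}

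A \emph{run} is an end that stops at its first single column. Its last vertex is the \emph{exit}, and the value of that column is the \emph{exit value}.

\begin{lemma}\label{runs}
A run with exit value less than $2/3$ is a string from its root to its exit. Every link and every end is admissible with respect to its terminals.
\end{lemma}
\begin{proof}
By Table \ref{T1}, the single columns of value less than $2/3$ are the $e_i$ in $\st A(q)$ and $\st E(q)$, and $c$ in $\st A(q)$ and $\st B(q)$ with $q<1/3$. None of these states can be reached from $\st C(q)$ with $q\ge2/7$, or from $\st D_i$ or $\st F_s$. Let $L_1=\{x_1,x_2\}$. Up to symmetry there are three cases.

\textbf{Case 1.} The layer $L_2$ is $(e_1,e_2)$ or a single vertex. The steps $(e_1,e_2)$ prolong two paths from $r$. An exit $e_i$ gives a link of kind (a) followed by edges. An exit $c$ closes the two paths into a negative even cycle, which is a link of kind (c). A step into $\st B(q)$ followed by the exit $c$ gives such a cycle, capped at the exit.

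\textbf{Case 2.} The layer $L_2$ is $(e_1,c)$. This creates a negative quadrangle $rx_1zx_2$, and the state is $\st A(2/7)$. The run continues as in Case 1 along two paths from $x_1$, one of which passes through $z$. An exit $e_i$ gives a link of kind (b) followed by edges. The other two possibilities give a link of kind (c), capped at the root or at both terminals.

\textbf{Case 3.} The layer $L_2$ is $(e_1,-e_2,-c)$. This creates a negative quadrangle $rx_1zx_2$, and three paths leave from $x_1$, $x_2$ and $z$. The run passes through states $\st E(q)$, and possibly $\st A(q)$ with $q>1/3$, using only columns $\pm e_i$. It is a link of kind (b) followed by edges.

Conversely, every link other than a bare edge arises in one of these cases, once a suitable path is attached to one of its terminals. The last pivot is then greater than $1/3$, so the link is admissible by Lemmas \ref{table} and \ref{move}. A bare edge is admissible because $\sqrt2\cdot\sqrt2>1$. Ends are admissible by Lemma \ref{table} and (\ref{rec}).
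\end{proof}

\begin{lemma}\label{tail}
Let $(X;r)$ be connected and admissible. Then $X$ is an open chain whose first end is the single vertex $r$, and $r$ is not doubled. Every layer has at most four vertices. Moreover, some layers, called \emph{gates}, can be selected with the following properties.

$(1)$ A gate is a single vertex, or a doubled joint together with its copy. In the second case the two vertices have the same neighbours, and after switching their signs agree towards their parents and are opposite towards their children.

$(2)$ Any set of consecutive layers without a gate contains at most $40$ branch vertices.

$(3)$ Let $L_a$ and $L_d$ be gates with $a<d$, and suppose that some layer after $L_d$ has at least two vertices. Then $L_a\cup\dots\cup L_d$, without the copies in $L_a$ and $L_d$, induces a string, and every gate in between is a joint of it.
\end{lemma}
\begin{proof}
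By Lemma \ref{lolli}, the recursion (\ref{rec}) applies. We read $X$ from the gate $L_0$. If $r$ has no child, then it is the last end. If $r$ has one child $x$, then $rx$ is a link, and we \emph{restart} at $x$. If $r$ has two children, then we apply Lemma \ref{table} repeatedly, beginning in $\st A(2/9)$, until one of the following happens.
\begin{itemize}
\item The layers run out. Then we have read an end.
\item We reach a single column of value $p\ge2/3$. Then $p^+\ge2/3$. A layer with form $q\ge2/3$ has at most one child, since two children require $2q<1$, and again $q^+\ge2/3$. So the rest of $X$ is a path, and we have read an end. The layers of this path are gates.
\item We reach a single vertex $x$ whose column has value $p<2/3$. By Lemma \ref{runs} we have read a string, and we restart at $x$.
\item We reach two vertices $x,x'$ as in Lemma \ref{table}(2). Then $x'$ arises by doubling $x$, and $p<1/2$. We delete $x'$ and proceed as in the previous case.
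\end{itemize}
To restart at $x\in L_i$ is to declare $L_i$ a gate and to repeat the procedure on the subgraph $X'$ induced by $x$ and the later layers. This is legitimate. Indeed, $X'$ and a shortest path from $r$ to $x$ together form an induced subgraph, so $(X';x)$ is admissible by Lemma \ref{move}.

This proves all the assertions except (2). Call the step between two layers \emph{mixing} if some vertex has two or more neighbours across it. Every branch vertex lies in one of the two layers of a mixing step. By Table \ref{T1}, there are at most five mixing steps from one gate to the next, or after the last gate. The longest sequences are
\begin{gather*}
\text{gate},\ \st A(\tfrac29),\ \st A(\tfrac27),\ \st B(\tfrac27),\ \st D_1,\ \text{gate};\qquad
\text{gate},\ \st A(\tfrac29),\ \st A(\tfrac27),\ \st C(\tfrac27),\ \st D_2,\ \text{gate};\\
\text{gate},\ \st A(\tfrac29),\ \st E(\tfrac29),\ \st D_5,\ \st D_6,\ \text{gate}.
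\end{gather*}
So at most ten of these layers contain branch vertices.
\end{proof}

\subsection{Two admissible vertices}

\begin{lemma}\label{two}
Let $(X;\{u,v\})$ be admissible with $u\ne v$, and let $X$ and $X-v$ be connected. Then $X$ is a string from $u$ to $v$.
\end{lemma}
\begin{proof}
Attach to $v$ a path $P$ with $|V(X)|$ new vertices, the last of which is $z$. Call the result $X^+$. By Lemma \ref{move}, $(X^+;\{u,z\})$ is admissible. Apply the procedure of Lemma \ref{tail} to $X^+$ with root $u$. The last layer is $\{z\}$, and each restart at a vertex $x\neq z$ leaves $(X';\{x,z\})$ admissible.

Suppose that the procedure meets a single column of value at least $2/3$. Then all later values are at least $2/3$, so the last pivot is at most $1/3$. This contradicts admissibility at $z$. Hence $X^+$ is a string from $u$ to $z$.

The edges of $P$ are bridges separating $u$ from $z$, so they form links of kind (a). None of these links has a pendant path, because $X-v$ is connected. Also $v$ is not doubled, since no other vertex of $X$ is adjacent to $P$. Removing these links leaves a string from $u$ to $v$.
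\end{proof}

\begin{lemma}\label{glue}
Let a connected signed graph be the edge-disjoint union of a signed graph $Y$ and a string $R$ from $r$ to $r'$ with at least two links, where $V(Y)\cap V(R)=\{r,r'\}$. Suppose that $(Y;\{r,r'\})$ is admissible, and that $Y-r$ is connected whenever $Y$ is. Then the union is a chain in which $r$ and $r'$ are undoubled joints between $R$ and $Y$.
\end{lemma}
\begin{proof}
If $Y$ is connected, then it is a string from $r'$ to $r$ by Lemma \ref{two}, and the union is a closed chain. Otherwise $Y$ has two components, which are admissible with roots $r$ and $r'$. By Lemma \ref{tail}, the union is an open chain.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
We may assume that $n\ge10$ and that $\dG$ has a branch vertex. By Lemma \ref{basic}, $\dG$ has no triangle, so it contains an induced star $K=K_{1,3}$. Let $U$ consist of $K$ and all its neighbours. Then $|U\setminus K|\le10$ and $|U|\le14$.

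For each component $X$ of $\dG-U$, choose a vertex $w\in U\setminus K$ with a neighbour in $X$. Let $T_X$ be the subgraph induced by $X$ and $w$, with root $w$. The subgraph induced by $K$ and $w$ is bipartite, since there are no triangles. So $(T_X;w)$ is admissible by Lemma \ref{fork}, and $T_X$ is an open chain by Lemma \ref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
We keep the notation above. Call a layer $L_i$ of some $T_X$, with $i\ge1$, \emph{clean} if it has no neighbour in $U$. A vertex of a clean layer has the same neighbours in $\dG$ as in $T_X$. At most $30$ vertices outside $U$ have a neighbour in $U$. So there are at most $30$ layers with $i\ge1$ that are not clean, and they contain at most $120$ vertices. No layer $L_1$ is clean, so the clean layers form at most $30$ maximal intervals. Since $14+120+30\cdot160<5000$, one of these intervals, in $T=T_X$ say, contains more than $160$ branch vertices.

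\textbf{Step 1: three gates.} Going through this interval in order, choose
\begin{itemize}
\item the first gate $L_a$;
\item the first layer $L_i$ with $i\ge a+2$ that contains a branch vertex $y$;
\item the first gate $L_b$ with $b\ge i+3$;
\item the first layer $L_j$ with $j\ge b+1$ that contains a branch vertex $y'$;
\item the first gate $L_d$ with $d\ge j+2$;
\item a branch vertex in a layer of index at least $d+2$.
\end{itemize}
By Lemma \ref{tail}, at most $40+8+12+44+8+48=160$ branch vertices are passed before the last choice. So all these choices can be made inside the interval. The last branch vertex has two parents or two children, so Lemma \ref{tail}(3) applies to $L_a$ and $L_d$.

Choose $r\in L_a$ and $r'\in L_d$. Let $\dG'$ arise from $\dG$ by deleting the other vertex of $L_a$ and of $L_d$, where there is one. It is connected by Lemma \ref{tail}(1). In $\dG'$, the layers $L_a,\dots,L_d$ induce a string $R$ from $r$ to $r'$ with at least two links. Put $Y=\dG'-(L_{a+1}\cup\dots\cup L_{d-1})$.

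\textbf{Step 2: $(Y;\{r,r'\})$ is admissible.} In $\dG'$, let $H_r$ be induced by $L_a,\dots,L_{b-2}$, and let $H_{r'}$ be induced by $L_b,\dots,L_d$. Both are bipartite. Both are connected, because every vertex has a parent and the vertices of a gate have the same children. They contain $y$ and $y'$, respectively, with all their neighbours. They are separated by $L_{b-1}$, and, as all these layers are clean, they are attached to $Y$ only at $r$ and $r'$. So Lemma \ref{fork} applies.

\textbf{Step 3: gluing.} The neighbours of $r$ in $Y$ lie in $L_{a-1}$. All of them are joined to the root of $T$ through earlier layers. So $Y-r$ is connected if $Y$ is. By Lemma \ref{glue}, $\dG'$ is a chain with joints $r$ and $r'$. By Lemma \ref{tail}(1), restoring the deleted vertices doubles these joints. Hence $\dG$ is a chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Put $\delta=\Lambda-\lambda$ and $\ell=\lceil\log_2(1/\delta)\rceil\ge4$. Then $\Lambda I\pm A(\dG)\succeq\delta I$.

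Suppose first that $\dG$ has a path $z_0z_1\dots z_{2\ell+2}$ all of whose vertices have degree $2$. Put $r=z_0$, $r'=z_{2\ell+2}$ and $Y=\dG-\{z_1,\dots,z_{2\ell+1}\}$. Delete $z_{\ell+1}$ and eliminate the two resulting pendant paths. This gives
\[
\Lambda I\pm A(Y)-g_\ell(E_r+E_{r'})\succeq\delta I .
\]
By (\ref{gh}), $1/\sqrt2-g_\ell<2^{-\ell}\le\delta$. So $(Y;\{r,r'\})$ is admissible. Since $r$ has degree $1$ in $Y$, Lemma \ref{glue} shows that $\dG$ is a chain.

Now suppose that $\dG$ is not a chain. Then it has no such path, and it is neither a path nor a cycle. By $(i)$, it has at most $5000$ branch vertices. Deleting them leaves at most $20000$ paths, each with at most $2\ell+3$ vertices. Hence $n\le5000+20000(2\ell+3)\le60000\,\ell$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
$(i)$ Eliminate the inner vertices of the inserted paths from $\Lambda I\pm A$. By (\ref{gh}), as the lengths grow, the result tends to the direct sum of the matrices $\Lambda I\pm A(P)-\frac1{\sqrt2}\sum_sE_s$, where $P$ is a piece and $s$ runs over its terminals. These matrices are positive definite by Lemma \ref{runs}.

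$(ii)$ Eliminate all vertices except the two branch vertices. By (\ref{gh}), the resulting $2\times2$ matrix has diagonal entries
\[
\Lambda-g_{t-1}-2g_{t+1}>\frac1{\sqrt2\,(2^t-1)},
\]
and its off-diagonal entries have absolute value
\[
|h_t-2h_{t+2}|=\frac1{\sqrt2\,(2^t-1)}\cdot\frac{3\cdot2^{t/2}}{2^{t+2}-1}<\frac1{\sqrt2\,(2^t-1)} .
\]
So $\rho=\rho(\dot\Theta_t)<\Lambda$. Now $\det(9I-2A^2)$ is a positive integer, and it is a product of $n$ eigenvalues in $(0,9]$. Therefore $9^{1-n}\le9-2\rho^2<9(\Lambda-\rho)$.

The graph $\dot\Theta_t$ is $2$-connected and has no quadrangle. So a presentation of it as a chain could have no doubled joint, no pendant path, no link of kind (b) and no cap. As a closed chain, it would have a link that is a negative cycle with the two branch vertices opposite each other. But the two paths of equal length form a positive cycle $C$. As an open chain, it would be a single link or end, and hence admissible with some root $r$. But $C$, together with a shortest path from $r$ to $C$, is an induced subgraph excluded by Lemma \ref{lolli}.

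$(iii)$ Replace every edge by a long path and eliminate the new vertices from $\lambda I\pm A$. The result tends to the diagonal matrix with entries $\lambda-\deg(v)\,g$, where $g=(\lambda-\sqrt{\lambda^2-4})/2<1/\sqrt2$. These entries are positive.
\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{table}]
The parameter $q$ of a state other than $\st P(q)$ belongs to the sequence $\frac29,\frac27,\frac{14}{45},\frac{10}{31},\dots$, which is generated by $q\mapsto q^+$ and increases to $\frac13$. In $\st A(q)$ and $\st B(q)$ it may instead lie in $(\frac13,\frac25)$.

Let $Q$ be the current form, let $Q(u,v)$ be its bilinear form, and let $\Gamma$ be the Gram matrix of the new columns. The condition to be decided is $I-\Gamma\succ0$, and the new form is $\frac29(I-\Gamma)^{-1}$. Carrying out this inversion for each step of Table \ref{T1} gives Table \ref{T2}.

\begin{table}[htbp]
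\centering\small
\renewcommand\arraystretch{1.4}
\caption{The forms of the states. Here $m=1/(1-3q)$, $w=\frac29-\frac q3$ and $s=x+y+z$. The state $\st Z$ has several forms, according to the step that leads to it.}\label{T2}
\begin{tabular}{ll}
\hline
$\st A(q)$ & $\frac13(x+y)^2+\frac q2(x-y)^2$\\
$\st B(q)$ & $\frac{2}{9(4-11q)}\bigl(6(1-2q)x^2+12qxy+(4-3q)y^2\bigr)$\\
$\st C(q)$ & $\frac1{27}\bigl(9(x-y)^2+m(x+y-2z)^2+2s^2\bigr)$\\
$\st E(q)$ & $\frac23(x^2+y^2+z^2)-ws^2$\\
$\st F_2$, $\st F_3$ & $\frac23I$\\
$\st D_1$; $\st D_2$ & $\frac2{21}(11x^2+12xy+9y^2)$;\quad $\frac25(3x^2+4xy+3y^2)$\\
$\st D_3$; $\st D_4$ & $\frac29(7x^2-16xy+13y^2)$;\quad $\frac2{15}(7x^2+4xy+7y^2)$\\
$\st D_5$; $\st D_6$ & $\frac2{27}(9x^2+12xy+13y^2)$;\quad $\frac29(7x^2+12xy+9y^2)$\\
$\st D_7$ & $\frac2{27}\bigl(9x^2+9y^2+12(x+y)z+17z^2\bigr)$\\
$\st D_8$ & $\frac29\bigl(3x^2+3y^2+3z^2+4st+7t^2\bigr)$, in the variables $x,y,z,t$\\ \hline
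$\st Z$ from $\st B(14/45)$ & $\frac29(15x^2+12xy+5y^2)$\\
$\st Z$ from $\st C(2/7)$ & $\frac23\bigl(x^2+y^2+(2x+2y+3z)^2\bigr)$\\
$\st Z$ from $\st E(q)$ by $(e_k,e_i+e_j)$ & $\frac2{9w-1}\bigl((4w-\frac13)x^2-4wxy+(w+\frac13)y^2\bigr)$, where $\frac19<w\le\frac8{63}$\\
$\st Z$ from $\st E(2/7)$ by two sums & $\frac23(11x^2+20xy+11y^2)$\\
$\st Z$ from $\st E(2/9)$ by three sums & $\frac23(x^2+y^2+z^2)+\frac49s^2$\\
$\st Z$ from $\st D_7$ & $\frac23\bigl(x^2+(2x+3y)^2\bigr)$\\ \hline
\end{tabular}
\end{table}

A column $u$ is \emph{usable} if $Q(u)<1$. Evaluating the forms on the nonzero vectors with entries $0,\pm1$ shows that, up to sign, all usable columns are in Table \ref{T1}, with value $Q(u)$. The forms of $\st Z$ are at least $10/9$ on all these vectors. Two columns $u,v$ of the same layer must be \emph{compatible}, that is,
\[
(1-Q(u))(1-Q(v))>Q(u,v)^2 .
\]
It remains to determine the layers with at least two vertices.

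\textbf{Repeated columns.} A column $u$ can occur twice only if $p=Q(u)<1/2$. This happens only in $\st A(q)$ with $q<1/3$, and then $p\ge4/9$. A third column $v$ would require
\[
(1-2p)(1-Q(v))>2Q(u,v)^2 .
\]
For $q=2/9$, the left side is $5/81$ and the right side is at least $8/81$. For $q\ge2/7$, we have $u\in\{e_1,e_2\}$, the left side is less than $1/21$, and the right side exceeds $1/18$. So there is no third column. The new form is $\frac29(I-pJ)^{-1}$. It is at least $10/9$ on $e_1$, $e_2$ and $(1,1)$, so only $\pm c$ is usable. This is case (2). From now on the columns are distinct up to sign.

\textbf{State $\st A(q)$.} For $(e_1,e_2)$, the eigenvalues of $\Gamma$ are $2/3$ and $q$. For $(e_1,c)$ and $(e_2,-c)$, we have $\det(I-\Gamma)=(4-11q)/6$. For all three columns, $\det(I-\Gamma)=(1-3q)/3$.

\textbf{State $\st B(q)$, $q\ge2/7$.} The column $e_1$ is usable only for $q<8/25$, that is, for $q\in\{2/7,14/45\}$. The column $e_2$ is usable only for $q=2/7$. For $q=2/7$, the Gram matrix of $(e_1,e_2,c)$ is
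\[
\frac1{27}\begin{pmatrix}18&12&6\\12&22&-10\\6&-10&16\end{pmatrix},
\]
so only $e_1$ and $c$ are compatible. For $q=14/45$, the values of $e_1$ and $c$ are $34/39$ and $24/39$, and their product is $6/39$. So they are compatible.

\textbf{State $\st C(q)$, $q\ge2/7$.} Here $m=7,15,31,\dots$. For $m\ge31$, only $\one$ is usable. For $m=15$, we have $Q(e_1)=Q(e_2)=26/27$, $Q(e_1,e_2)=8/27$ and $Q(e_i,\one)=6/27$, so no pair is compatible.

For $m=7$, the columns $e_1,e_2,\one$ have value $18/27$, with $Q(e_1,e_2)=0$ and $Q(e_i,\one)=6/27$. So $I-\Gamma\succ0$ for all three together. The column $e_i+e_3$ has value $24/27$, and its product with every other usable column is at least $6/27$ in absolute value. So it is compatible with none of them.

\textbf{State $\st E(q)$.} Here $w=\frac4{27},\frac8{63},\frac{16}{135},\dots$ decreases to $\frac19$. The compatibility conditions are as follows.
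\begin{center}
\begin{tabular}{lll}
Pair & Condition & Holds for\\ \hline
$e_i,\ e_j$ & none & all $q$\\
$e_k,\ e_i+e_j$ & $w>1/9$ & all $q$\\
$e_i,\ e_i+e_j$ & $w>5/33$ & no $q$\\
$e_i,\ \one$ & $w>7/54$ & $q=2/9$\\
$e_i+e_j,\ e_i+e_k$ & $w>1/8$ & $q=2/9,\ 2/7$\\
$e_i+e_j,\ \one$ & $w>13/81$ & no $q$
\end{tabular}
\end{center}
There are three kinds of larger pairwise compatible sets. For $(e_1,e_2,e_3)$, the eigenvalues of $\Gamma$ are $\frac23,\frac23,q$. For the three sums $e_i+e_j$, the eigenvalues of $I-\Gamma$ are $\frac13,\frac13,12w-\frac53$, which are positive only for $q=2/9$. The remaining sets lie in $\{e_1,e_2,e_3,\one\}$, with $q=2/9$. For this whole set,
\[
27(I-\Gamma)=\begin{pmatrix}9I+4J&-6\cdot\one^T\\-6\cdot\one&9\end{pmatrix}\succ0,
\]
because $21\cdot9>3\cdot36$.

\textbf{The remaining states.} In $\st F_s$ we have $\Gamma=\frac23I$. The states $\st D_2$, $\st D_3$ and $\st D_6$ have only one usable column. In $\st D_1$ and $\st D_4$, the two usable columns have product $-6/21$ and $4/15$, respectively, and are not compatible. In $\st D_5$ we have $27Q(e_1,e_2)=12$, $27Q(e_1,c)=6$ and $27Q(e_2,c)=-14$, so only $e_1$ and $c$ are compatible.

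In $\st D_7$ and $\st D_8$, the usable unit vectors are mutually orthogonal, and each has product $6/27$ with the remaining usable column. In $\st D_7$, that column can be combined with one unit vector but not with two, since $36<9\cdot5<72$. In $\st D_8$, it can be combined with none, since $9\cdot3<36$.

These are exactly the larger layers listed in Table \ref{T1}.
\end{proof}

\end{document}
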